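\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf A maximum principle proof of the dichotomy for bistable fronts in funnel-shaped domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel and Zhang proved that a bistable front entering a cone from a straight cylinder either invades the whole domain or is blocked. Their proof rests on Liouville theorems for stable solutions of semilinear elliptic equations. We give a short proof, for all dimensions, radii and opening angles, which uses neither stability nor any Liouville theorem. The maximum principle shows that the solution is monotone along the axis of the funnel, and that its value at any point lies between two of its values on the axis. The dichotomy then reduces to finding the limit of a monotone function of one variable.
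\end{abstract}

\section{Introduction and main results}\label{sec1}

We are interested in the large time behavior of classical solutions $u:\R\times\Ob\to[0,1]$ of
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u+f(u), & t\in\R,\ x\in\Ob,\\
\nu\cdot\nabla u=0, & t\in\R,\ x\in\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a funnel with outward unit normal $\nu$. The function $f\in C^{1,1}([0,1])$ is bistable: for some $\theta\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(\theta)=f(1)=0,\qquad f<0\text{ in }(0,\theta),\qquad f>0\text{ in }(\theta,1),\\
f'(0)<0,\qquad f'(\theta)>0,\qquad f'(1)<0,\qquad \int_0^1f>0.
\end{gathered}
\end{equation}
We continue $f$ to $\R$ by its tangent lines at $0$ and $1$, and we set $K=\sup_\R|f'|$. By \cite{AW,FM}, there are a speed $c>0$ and a profile $\phi$ such that
\begin{equation}\label{tw}
\phi''+c\phi'+f(\phi)=0\ \text{ and }\ \phi'<0\ \text{ in }\R,\qquad
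\phi(-\infty)=1,\quad\phi(0)=\theta,\quad\phi(+\infty)=0.
\end{equation}

\subsection{Notations}

We write $x=(x_1,x')\in\R\times\R^{N-1}$, $r=|x'|$, and $\omega=x'/r$ when $r>0$. We also set $e_1=(1,0,\dots,0)$ and $s_+=\max(s,0)$. The domains are those of Hamel and Zhang \cite{HZ}:
$$\Omega=\{x\in\R^N:\ r<h(x_1)\},$$
where $h\in C^{2,\beta}(\R)$, $0<\beta<1$, satisfies
\begin{equation}\label{h}
0\le h'\le\tan\alpha,\qquad h(x_1)=R\ \text{ for }x_1\le0,\qquad h(x_1)=x_1\tan\alpha\ \text{ for large }x_1,
\end{equation}
with $R>0$ and $\alpha\in(0,\pi/2)$. The value $\alpha=0$ is also allowed and stands for the cylinder $h\equiv R$. The solution under study is the one that arrives from the left as a planar front:
\begin{equation}\label{past}
\sup_{x\in\Ob}|u(t,x)-\phi(x_1-ct)|\to0\quad\text{as }t\to-\infty.
\end{equation}
Limits as $x_1\to\pm\infty$ are always uniform with respect to $x'$.

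\subsection{Background}

Chapuisat and Grenier \cite{CG} showed that a sudden widening of a cylinder can stop a bistable front. Berestycki, Bouhours and Chapuisat \cite{BBC} then studied propagation and blocking in cylinders with varying cross section, and fronts meeting a compact obstacle were treated in \cite{BHM1}. For funnels, Hamel and Zhang constructed the solution of \eqref{eq} and \eqref{past} and proved that complete propagation and blocking are its only possible behaviors \cite[Proposition~1.2 and Theorem~1.3]{HZ}.

Their proof first shows that the large time limit $u_\infty$ is a stable steady state. Translations to infinity, near the axis, near the boundary or far from both, then produce stable solutions in three geometries. These are classified by three Liouville theorems, which build on \cite{BCN}. A further comparison with a perturbed traveling front shows that $u_\infty\equiv1$ if $u_\infty\to1$ in the cone.

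Liu, Wang, Wei and Wu \cite{LWWW} have since proved that, for a class of nonlinearities containing \eqref{f}, all bounded stable solutions in $\R^N$ are constant. Berestycki, Hamel and Matano \cite{BHM2} deduced from this a dichotomy for perforated walls. The same theorem could replace the Liouville theorems of \cite{HZ}, but the difficulty then moves into its proof, which combines the Sternberg--Zumbrun inequality, a compactness argument and an iteration of energy bounds.

\subsection{The dichotomy and the reduction to the axis}

We give a new proof of \cite[Theorem~1.3]{HZ}, under the same hypotheses.

\begin{theorem}[Hamel and Zhang]\label{main}
Let $R>0$ and $\alpha\in[0,\pi/2)$, and let $u$ solve \eqref{eq} and \eqref{past}. As $t\to+\infty$, $u(t,\cdot)$ converges locally uniformly in $\Ob$ to a steady state $u_\infty$, and one of the following holds:
\begin{itemize}
\item[\rm(i)] {\rm(complete propagation)} $u_\infty\equiv1$ in $\Ob$;
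\item[\rm(ii)] {\rm(blocking)} $u_\infty(x)\to0$ as $x_1\to+\infty$, and $u(t,\cdot)\to u_\infty$ uniformly in $\Ob$.
\end{itemize}
\end{theorem}

The proof is based on the following estimate, which holds at every time and which we have not found in the literature.

\begin{proposition}\label{axis}
Under the assumptions of Theorem~$\ref{main}$, for each $t\in\R$ the function $s\mapsto u(t,se_1)$ is nonincreasing in $\R$, and
\begin{equation}\label{sandwich}
u(t,|x|e_1)\le u(t,x)\le u(t,x_1e_1)\quad\text{for all }x\in\Ob.
\end{equation}
\end{proposition}

It follows at once that $u_\infty$ has a constant limit $\ell$ as $x_1\to+\infty$ and that $u_\infty\ge\ell$ everywhere. The number $\ell$ is a zero of $f$, so it only remains to exclude $\ell=\theta$.

Proposition~\ref{axis} comes from the signs of three derivatives of $u$. On $\partial\Omega$ the Neumann condition reads $u_r=h'u_{x_1}$ with $h'\ge0$, which allows us to prove $u_{x_1}\le0$ and $u_r\le0$ simultaneously. The angular derivative $x_1u_r-ru_{x_1}$ is then nonnegative on $\partial\Omega$, and hence everywhere.

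This coupling of two derivatives through the Neumann condition is borrowed from work on the hot spots conjecture: see Jerison and Nadirashvili \cite{JN}, Atar and Burdzy \cite{AB}, Chen, Li and Wang \cite{CLW} for rotationally symmetric domains, and Kennedy and Rohleder \cite{KR}. Angular derivatives are also a familiar tool in that subject, see for instance \cite{JM}. Our contribution is to obtain \eqref{sandwich} by these means and to use it in place of the classification of stable solutions.

No statement of \cite{HZ} is used in the proofs. The existence result of that paper only serves to know that Theorem~\ref{main} is not empty. We do not reprove its Liouville theorems or its results on the location of level sets.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec2} shows, by a standard argument, that $u$ is monotone in time and is a limit of solutions of Cauchy problems. Proposition~\ref{axis} is proved in Section~\ref{sec3}, and Theorem~\ref{main} in Section~\ref{sec4}.

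\section{Approximation and time monotonicity for problem~\eqref{eq} with past condition~\eqref{past}}\label{sec2}

The domain $\Omega$ is uniformly of class $C^{2,\beta}$, so the following classical facts apply (see \cite{LSU,Lu}). All solutions below take values in $[0,1]$.
\begin{itemize}
\item Bounded classical sub- and supersolutions obey the comparison principle. In particular, if two solutions satisfy $v\le\tilde v+\eps$ at time $s$, with $\eps\ge0$, then $v\le\tilde v+\eps e^{K(t-s)}$ at all times $t\ge s$.
\item Each datum $v_0\in C^{2,\beta}(\Ob)$ with $0\le v_0\le1$ and $\nu\cdot\nabla v_0=0$ on $\partial\Omega$ generates a unique solution $v$ for $t\ge0$. The functions $v$, $v_t$, $\nabla v$ and $D^2v$ are bounded and uniformly continuous in $[0,+\infty)\times\Ob$. The same holds in $\R\times\Ob$ for entire solutions.
\item Since $f\in C^{1,1}$, the spatial gradient of a solution is of class $C^{1,2}_{t,x}$ at interior points.
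\end{itemize}

The next lemma uses the barriers of Fife and McLeod \cite{FM}, as in the uniqueness proofs of \cite{BHM1,HZ}. The observation that \eqref{past} also forces monotonicity in time is made in \cite{BHM2}.

\begin{lemma}\label{approx}
Let $u$ solve \eqref{eq} and \eqref{past}, let $v_n$ be solutions defined for $t\ge-n$, and let $0<\eps_n\to0$. If $v_n(-n,\cdot)\le u(-n,\cdot)+\eps_n$ for all $n$, then $\limsup_n v_n\le u$ in $\R\times\Ob$. If $v_n(-n,\cdot)\ge u(-n,\cdot)-\eps_n$ for all $n$, then $\liminf_n v_n\ge u$ in $\R\times\Ob$.
\end{lemma}

\begin{proof}
Since $\phi'<0$ and $f'(\phi(\pm\infty))<0$, there are $A,\delta>0$ such that $-Ac\phi'-f'(\phi)\ge3\delta$ in $\R$. The difference $u-\phi(x_1-ct)$ tends to $0$ uniformly as $t\to-\infty$. Its time derivative is uniformly continuous, and therefore tends to $0$ uniformly as well. Hence there is $T\in\R$ such that
\begin{equation}\label{FMineq}
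Au_t-f'(u)\ge2\delta\quad\text{in }(-\infty,T+1]\times\Ob.
\end{equation}
For large $n$ and $-n\le t\le T$, set
$$\eta(t)=\eps_ne^{-\delta(t+n)},\qquad\xi(t)=A\int_{-n}^t\eta,\qquad U^\pm(t,x)=u(t\pm\xi(t),x)\pm\eta(t).$$
Then $0\le\xi\le A\eps_n/\delta\le1$, and $U^\pm$ satisfy the Neumann condition. Let $K'$ be a Lipschitz constant of $f'$. With $u$ and $u_t$ evaluated at $(t\pm\xi(t),x)$, \eqref{FMineq} gives, for large $n$,
$$\pm\big(U^\pm_t-\Delta U^\pm-f(U^\pm)\big)\ge\eta\,\big(Au_t-\delta-f'(u)-K'\eta\big)\ge\eta\,(\delta-K'\eps_n)\ge0.$$
Under the first assumption, we obtain $v_n\le U^+\le u+C\eps_n$ for $-n\le t\le T$, where $C=1+A\|u_t\|_\infty/\delta$. It follows that $v_n\le u+C\eps_ne^{K(t-T)}$ for $t\ge T$, which proves the first assertion. The second one follows in the same way from $v_n\ge U^-$.
\end{proof}

Taking for $v_n$ any other solution of \eqref{eq} and \eqref{past}, we see that $u$ is unique. Next, for $s>0$, the choice $v_n=u(\cdot-s,\cdot)$ satisfies the first assumption of the lemma, by \eqref{past} and because $\phi'<0<c$. Thus $u$ is nondecreasing in $t$. By the estimates recalled above, $u(t,\cdot)$ converges in $C^2_{loc}(\Ob)$ as $t\to+\infty$ to a steady state $u_\infty\ge u$.

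Finally, let $\eps>0$. By \eqref{past}, there is $t_\eps$ such that $u(t_\eps,x)\ge\phi(x_1-ct_\eps)-\eps/2$ in $\Ob$. Hence, for some $M_\eps>0$,
\begin{equation}\label{left}
1-\eps\le u(t,x)\le u_\infty(x)\le1\quad\text{for all }t\ge t_\eps\text{ and }x\in\Ob\text{ with }x_1\le-M_\eps.
\end{equation}

\section{Reduction to the axis: proof of Proposition~\ref{axis}}\label{sec3}

We first state the maximum principle in a convenient form. We then apply it twice to derivatives of solutions of the Cauchy problem, and we pass to the limit with Lemma~\ref{approx}.

\subsection{An auxiliary maximum principle}

At a point $x=(x_1,h(x_1)\omega)$ of $\partial\Omega$, the outward normal, the unit tangent to the meridian and the curvature of the meridian are
$$\nu=\frac{(-h',\omega)}{\sqrt{1+h'^2}},\qquad\tau=\frac{(1,h'\omega)}{\sqrt{1+h'^2}},\qquad\kappa=\frac{h''}{(1+h'^2)^{3/2}}.$$
The function $\kappa$ is continuous and has compact support in $\partial\Omega$. Moreover,
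\begin{equation}\label{star}
h(x_1)-x_1h'(x_1)\ge0\quad\text{for all }x_1\in\R.
\end{equation}
This is clear if $x_1\le0$ or $\alpha=0$. Otherwise, \eqref{h} shows that $h(x_1)-x_1\tan\alpha$ is nonincreasing and eventually zero, so that $h(x_1)\ge x_1\tan\alpha\ge x_1h'(x_1)$.

\begin{lemma}\label{mp}
Let $w$ be continuous in $[0,+\infty)\times\Ob$, with $w(0,\cdot)=0$ and $0\le w\le C(1+|x|)$ for some constant $C$. Assume that, for each point $P=(t_0,x_0)$ with $w(P)>0$, there is a function $z$ such that $z\le w$ near $P$, $z(P)=w(P)$, and
\begin{itemize}
\item[\rm(a)] if $x_0\in\Omega$, then $z$ is of class $C^{1,2}_{t,x}$ near $P$ and $z_t-\Delta z\le Kz$ at $P$;
\item[\rm(b)] if $x_0\in\partial\Omega$, then $z(t_0,\cdot)\in C^1(\Ob)$ and $\nu\cdot\nabla z\le\kappa z$ at $P$.
\end{itemize}
Then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $b(t,x)=e^{\Lambda t}(1+|x-e_1|^2)^k$ with $k\ge1$. On $\partial\Omega$,
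$$\frac{\nu\cdot\nabla b}{b}=2k\,\frac{(h-x_1h')+h'}{(1+|x-e_1|^2)\sqrt{1+h'^2}}.$$
The numerator is positive: this follows from \eqref{star} where $h'>0$, and from $h>0$ where $h'=0$. As $\kappa$ has compact support, we can fix $k$ so large that $\nu\cdot\nabla b>\kappa b$ on $\partial\Omega$. Since $\Delta b\le(2kN+4k^2)\,b$, we can then fix $\Lambda>0$ so that $b_t-\Delta b>Kb$.

Suppose that $w\not\equiv0$ in $[0,T]\times\Ob$ for some $T>0$. Since $b$ grows at least quadratically in $x$, the ratio $w/b$ attains a maximum $M>0$ over this set, at a point $P=(t_0,x_0)$ with $t_0>0$. With $z$ as in the statement, $Mb-z$ vanishes at $P$ and is nonnegative near $P$ for $t\le t_0$. If $x_0\in\Omega$, then at $P$
$$0\ge(\partial_t-\Delta)(Mb-z)>K(Mb-z)=0.$$
If $x_0\in\partial\Omega$, then at $P$
$$0\ge\nu\cdot\nabla(Mb-z)>\kappa\,(Mb-z)=0.$$
Both cases are impossible.
\end{proof}

\subsection{Monotonicity properties for the Cauchy problem}

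Let $g\in C^{2,\beta}(\R)$ be nonincreasing, with $0\le g\le1$ and $g=0$ in $[0,+\infty)$. The datum $g(x_1)$ satisfies the Neumann condition, because $h'g'\equiv0$. Let $v$ be the solution with $v(0,x)=g(x_1)$. By uniqueness, $v$ depends only on $(t,x_1,r)$. Set
$$p=v_{x_1},\qquad q=v_r,$$
with $q=0$ on the axis, where $\nabla_{x'}v$ vanishes by symmetry. The functions $p$ and $q$ are bounded and continuous in $[0,+\infty)\times\Ob$. Off the axis we have $\nabla v=(p,q\omega)$, and the Neumann condition becomes
\begin{equation}\label{neu}
q=h'p\quad\text{on }\partial\Omega.
\end{equation}
Along a meridian, the derivative of $\nu$ with respect to arclength is $-\kappa\tau$. Differentiating $\nu\cdot\nabla v=0$ along it gives the classical identity (compare \cite{CH,Ma})
\begin{equation}\label{curv}
D^2v(\tau,\nu)=\kappa\,\tau\cdot\nabla v\quad\text{on }\partial\Omega.
\end{equation}

\begin{lemma}\label{signs}
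In $[0,+\infty)\times\Ob$ one has $p\le0$, $q\le0$ and $x_1q-rp\ge0$.
\end{lemma}

\begin{proof}
At $t=0$ we have $p=g'\le0$ and $q=0$, so the three inequalities hold initially.

\medskip
\noindent\textit{Step 1: the signs of $p$ and $q$.} We apply Lemma~\ref{mp} to
$$w=\sqrt{p_+^2+q_+^2}.$$
Let $P=(t_0,x_0)$ satisfy $w(P)>0$. We take $z=e\cdot\nabla v$, where the constant unit vector $e$ is chosen as follows. If $q(P)\le0$, let $e=e_1$. Then $z=p\le w$, with equality at $P$. If $q(P)>0$, then $x_0$ is off the axis, and we let
$$e=(a_1,a_2\,\omega_0),\qquad\text{where }\ a_1=\frac{p_+(P)}{w(P)},\quad a_2=\frac{q(P)}{w(P)},\quad\omega_0=\frac{x_0'}{|x_0'|}.$$
Near $P$ we have $q>0$, so the Cauchy--Schwarz inequality gives
$$z=a_1p+a_2(\omega_0\cdot\omega)\,q\le a_1p_++a_2q_+\le w,$$
again with equality at $P$.

Since $e$ is constant, $z_t-\Delta z=f'(v)z$ at interior points. As $z(P)>0$, condition (a) holds. Suppose now that $x_0\in\partial\Omega$. By \eqref{neu} and $h'\ge0$, the inequality $w(P)>0$ forces $p(P)>0$ and $q(P)=h'p(P)\ge0$. In both cases above, we therefore have $e=\tau(x_0)$. By \eqref{curv},
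$$\nu\cdot\nabla z=D^2v(\tau,\nu)=\kappa z\quad\text{at }P,$$
which is condition (b). Hence $w\equiv0$, that is, $p\le0$ and $q\le0$.

\medskip
\noindent\textit{Step 2: the angular derivative.} We apply Lemma~\ref{mp} to
$$w=(rp-x_1q)_+.$$
This function vanishes on the axis. It also vanishes on $\partial\Omega$, where
$$rp-x_1q=(h-x_1h')\,p\le0$$
by \eqref{neu}, \eqref{star} and Step~1. Thus, if $w>0$ at $P=(t_0,x_0)$, then $x_0$ is an interior point off the axis. With $\omega_0=x_0'/|x_0'|$, define near $P$
$$z=(\omega_0\cdot x')\,v_{x_1}-x_1\,\omega_0\cdot\nabla_{x'}v=(\omega_0\cdot\omega)\,(rp-x_1q).$$
Then $z\le w$ near $P$, with equality at $P$. The function $z$ is the derivative of $v$ along an infinitesimal rotation of $\R^N$, which commutes with $\Delta$. Therefore $z_t-\Delta z=f'(v)z$, and (a) holds. Hence $w\equiv0$.
\end{proof}

\subsection{Proof of Proposition~\ref{axis}}

We first prove the assertions for $v$, at a fixed time which we omit from the notation. Since $p\le0$, $v$ is nonincreasing along the axis. Since $q\le0$, we have $v(x)\le v(x_1e_1)$ in $\Ob$.

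For the lower bound, let first $x_1\ge0$. Write $x=\gamma(\sigma_0)$, where $\sigma_0\in[0,\pi/2]$ and $\gamma(\sigma)=|x|(\cos\sigma,\omega\sin\sigma)$ for a unit vector $\omega$. For $0\le\sigma\le\sigma_0$, the point $\gamma(\sigma)$ lies in $\Ob$, because
$$|x|\sin\sigma\le|x'|\le h(x_1)\le h(|x|\cos\sigma).$$
The derivative of $v\circ\gamma$ is the value of $x_1q-rp$ at $\gamma(\sigma)$, which is nonnegative. Thus $v(x)\ge v(\gamma(0))=v(|x|e_1)$. If $x_1<0$, this case and the inequality $p\le0$ give
$$v(x)\ge v\big((0,x')\big)\ge v(|x'|e_1)\ge v(|x|e_1).$$

Now fix a smooth nonincreasing function $\zeta$, equal to $1$ in $(-\infty,-1]$ and to $0$ in $[0,+\infty)$. Let $v_n$ be the solution for $t\ge-n$ with
$$v_n(-n,x)=\zeta(x_1)\,\phi(x_1+cn).$$
Up to a shift in time, what we have just proved applies to $v_n$. The datum differs from $\phi(x_1+cn)$ by at most $\phi(cn-1)$, so \eqref{past} gives $v_n(-n,\cdot)-u(-n,\cdot)\to0$ uniformly in $\Ob$. By Lemma~\ref{approx}, $v_n\to u$ pointwise in $\R\times\Ob$. The monotonicity along the axis and the inequalities \eqref{sandwich} pass to the limit.\hfill$\Box$

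\section{Complete propagation or blocking: proof of Theorem~\ref{main}}\label{sec4}

The convergence to $u_\infty$ was shown in Section~\ref{sec2}. If $\alpha=0$, then $u=\phi(x_1-ct)$ by uniqueness, and (i) holds. Assume from now on that $\alpha>0$.

By Proposition~\ref{axis}, the function $s\mapsto u_\infty(se_1)$ is nonincreasing, and its limit $\ell\in[0,1]$ at $+\infty$ satisfies
\begin{equation}\label{ell}
\ell\le u_\infty(x)\le u_\infty(x_1e_1)\quad\text{for all }x\in\Ob.
\end{equation}
In particular, $u_\infty(x)\to\ell$ as $x_1\to+\infty$.

Let $B$ be a ball centered at the origin, so large that the first Dirichlet eigenvalue $\lambda$ of $-\Delta$ in $B$ is less than $f'(\theta)$. Since $\alpha>0$, we have $\overline B+se_1\subset\Omega$ for large $s$. The functions $W_s=u_\infty(\cdot+se_1)-\ell$ solve $-\Delta W_s=f(\ell+W_s)$ in $\overline B$ and tend to $0$ uniformly there as $s\to+\infty$. Passing to the limit in the sense of distributions gives $f(\ell)=0$. Thus $\ell\in\{0,\theta,1\}$.

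\medskip
\noindent\textit{Case 1: $\ell=1$.} Then $u_\infty\equiv1$ by \eqref{ell}, which is (i).

\medskip
\noindent\textit{Case 2: $\ell=0$.} Only the uniform convergence remains to be checked, and we do so as in \cite{HZ}. Let $\eps>0$ and choose $M\ge M_\eps$ such that $u_\infty\le\eps$ for $x_1\ge M$. Together with \eqref{left}, this gives $0\le u_\infty(x)-u(t,x)\le\eps$ whenever $t\ge t_\eps$ and $|x_1|\ge M$. The convergence is uniform on the compact set $\Ob\cap\{|x_1|\le M\}$. Hence (ii) holds.

\medskip
\noindent\textit{Case 3: $\ell=\theta$.} We exclude this case by the usual eigenfunction test. By \eqref{ell} and \eqref{f}, the function $u_\infty-\theta$ is nonnegative and superharmonic in $\Omega$. It is not identically zero, by \eqref{left}, so it is positive in $\Omega$. Since $f'(\theta)>\lambda$ and $W_s\to0$ uniformly, we have
$$-\Delta W_s=f(\theta+W_s)>\lambda W_s\quad\text{in }B$$
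for large $s$. Let $\chi>0$ be a first Dirichlet eigenfunction of $B$. Its outward normal derivative $\partial_n\chi$ is nonpositive on $\partial B$, and Green's formula yields
$$0<\int_B(-\Delta W_s-\lambda W_s)\,\chi=\int_{\partial B}W_s\,\partial_n\chi\le0.$$
This contradiction finishes the proof of Theorem~\ref{main}.\hfill$\Box$

\end{document}
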